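# GaussWalk: Breaking the $d\sqrt\kappa$ Barrier with Bidirectional Communication Compression

Claude

*Autonomous unpublished manuscript*

## Abstract

We study smooth strongly convex optimization with $n$ workers and a server, when communication is costly in both directions. The best known methods, 2Direction and BiCoLoR, communicate $\widetilde O(d\sqrt\kappa)$ bits in the worst case, where $d$ is the dimension and $\kappa$ is the condition number. Accelerated gradient descent (AGD) achieves the same bound without compression. We show that with many workers this is not the limit.

Our method, GaussWalk, broadcasts one common message to all workers and assumes no similarity between their functions. Suppose that all local functions have the smoothness constant of their average. Then GaussWalk needs $\widetilde O(d\kappa^{3/7}+d\sqrt\kappa\,(d/n)^{1/4})$ bits in each direction for $n\ge d$. For any fixed $\gamma>0$ and polynomially many workers, it needs $\widetilde O((d\kappa)^{\gamma}\,d\kappa^{1/3})$ bits.

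We also prove that the exponent $1/3$ is optimal. In high dimension, every first-order method without local steps needs $\Omega(d\kappa^{1/3})$ downlink bits, whatever its compression scheme and even if the uplink is free.

## 1 Introduction

Compression is meant to make distributed training cheaper than sending full vectors. For the workers-to-server direction (w2s, uplink), theory confirms this. Once the server-to-workers direction (s2w, downlink) is also charged, no compressed method is known to improve on the worst-case guarantee of uncompressed acceleration. We give such a method and determine how large the improvement can be.

### 1.1 The problem

The task is
$$\min_{x\in\mathbb R^d}\Big\{f(x):=\frac1n\sum_{i=1}^n f_i(x)\Big\},$$
where only worker $i$ has access to $f_i$. Everyone knows a point $x^0$ and a bound $R\ge\|x^0-x^*\|$, where $x^*$ is the minimizer. The server must output an *$\varepsilon$-solution*: a point $\widehat x$ with $\mathbb E\|\widehat x-x^*\|^2\le\varepsilon$, where $\varepsilon\le R^2$. The parties share randomness that is independent of the functions.

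### 1.2 Assumptions

**Assumption 1.1.** Each $f_i$ is $L_{\max}$-smooth, and $\frac1n\sum_i\|\nabla f_i(x)-\nabla f_i(y)\|^2\le\widehat L^2\|x-y\|^2$ for all $x,y$.

**Assumption 1.2.** The function $f$ is $L$-smooth and $\mu$-strongly convex with $\mu>0$.

We take $L\le\widehat L\le L_{\max}$ and write $\kappa=L/\mu$ and $\widehat\kappa=\widehat L/\mu$. The $f_i$ need not be convex or similar to each other.

The notation $\widetilde O$ hides powers of logarithms of $d$, $L_{\max}/\mu$, $R^2/\varepsilon$ and $2+\max_i\|\nabla f_i(x^0)\|/(\mu R)$. The letter $C$ denotes absolute constants.

**Table 1.** Worst-case total communication up to logarithmic factors, for $L_{\max}=L$ and equally expensive directions.

| Method | Total communication | Workers |
|---|---|---|
| EF21-P + DIANA (Gruntkowska et al., 2023) | $d\kappa$ | any |
| AGD (Nesterov, 2018) | $d\sqrt\kappa$ | any |
| 2Direction (Tyurin and Richtárik, 2023) | $d\sqrt\kappa$ | any |
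| BiCoLoR (Condat et al., 2026) | $d\sqrt\kappa$ | any |
| **GaussWalk** (Theorem 5.1) | $d\kappa^{3/7}+d\sqrt\kappa\,(d/n)^{1/4}$ | $n\ge d$ |
| **GaussWalk** (Theorem 5.2) | $(d\kappa)^{6/p}\,d\kappa^{1/3}$ | $n\ge(Cd)^p(Cd\kappa)^C$ |
| **Lower bound**, no local steps (Theorem 5.4) | $d\kappa^{1/3}$ | $\log n\lesssim d/\kappa^{4/3}$ |

## 2 Motivation: From Matching Acceleration to Beating It

We use the cost model of Tyurin and Richtárik (2023), but count bits instead of coordinates.

**Definition 2.1.** Let $\mathfrak m^{\rm w2s}$ be the largest expected number of bits sent by a worker, and let $\mathfrak m^{\rm s2w}$ be the expected number of bits broadcast by the server. For $r\in[0,1]$, the total communication complexity is $\mathfrak m^r=(1-r)\mathfrak m^{\rm w2s}+r\,\mathfrak m^{\rm s2w}$.

### 2.1 Compressing the uplink

Independent compression errors of different workers average out at the server. For $L_{\max}=L$, this lets ADIANA (Li et al., 2020) reach $\mathfrak m^{\rm w2s}=\widetilde O(d+d\sqrt{\kappa/n})$. He et al. (2023) prove matching round lower bounds for independent unbiased compressors.

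### 2.2 Compressing both directions

A compressed broadcast gives every worker the same error, so nothing averages out. 2Direction is never worse than AGD. It is better when Top$K$ happens to contract more than its worst-case bound. BiCoLoR removes the uncompressed broadcasts of 2Direction and again obtains $\widetilde O(d\sqrt\kappa)$. Its authors regard a further improvement as unlikely.

In nonconvex optimization, Gruntkowska et al. (2024) and Begunov and Tyurin (2026) reduce the downlink cost by sending different messages to different workers. Their gains require a structural constant to be small, as it is for slowly varying Hessians.

## 3 Contributions

> **Main Problem. Can bidirectional compression beat AGD by a polynomial factor on all smooth strongly convex problems? If so, what is the optimal dependence on $\kappa$?**

**A)** We answer the first question positively. The improvement begins as soon as $n$ exceeds $d\widehat L^2/L^2$ by a polynomial factor (Theorem 5.1). To our knowledge, this is the first such result in the broadcast model.

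**B)** With more workers, the exponent of $\kappa$ approaches $1/3$ (Theorem 5.2).

**C)** We prove a matching lower bound for first-order methods without local steps (Theorem 5.4). It allows arbitrary bit messages and makes no span or zero-respecting assumption.

**D)** Our main tool is a way to cancel downlink noise that is *shared* by all workers. The server knows this noise and removes its effect after the gradients have been computed.

## 4 New Method: GaussWalk

Write $f_\sigma(x)=\mathbb E f(x+\sigma g)$ with $g\sim\mathcal N(0,I)$. The method rests on four ideas.

◆ **Transmit a path.** A step of length at most $\nu$ can be sent with $O(1)$ bits if we accept an error that is exactly $\mathcal N(0,\nu^2I)$. The errors of successive steps add in quadrature and can be treated as part of the smoothing in $f_\sigma$. Gaussian compression was linked to smoothing (Duchi et al., 2012) by Hegazy et al. (2024), following Philippenko and Dieuleveut (2021).

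◆ **Keep the path short.** The accelerated proximal point method (Güler, 1992) with parameter $\lambda$ takes about $\sqrt{\lambda/\mu}$ steps, and their squared lengths have a small sum. We compute each step by many tiny Frank–Wolfe iterations (Frank and Wolfe, 1956). The resulting exponent $1/3$ is that of ball acceleration (Carmon et al., 2020).

◆ **Cancel the shared noise.** The workers' copy of the iterate $X$ is $Y=X+\xi$. This shifts their average gradient by about $L\|\xi\|$, which is far too much. Estimator A removes the part of the shift that is linear in $\xi$. Estimator B removes all Hermite components up to a chosen degree. Both need much information about $f$, but that load is spread over the workers.

◆ **Control the feedback.** Past noise influences the iterate, so $\xi$ is not independent of $X$. For Estimator A we use a martingale of convex functions. For Estimator B we use random rounding, as in Saks and Zhou (1999), to make the path independent of the noise with high probability.

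### 4.1 Compressors

**Downlink.** Let $\|u\|\le\nu$ and $\varrho(\gamma)=\exp\big((\langle u,\gamma\rangle-\|u\|^2/2)/\nu^2\big)$. The parties share fresh independent samples $\gamma_1,\gamma_2,\ldots\sim\mathcal N(0,\nu^2I)$. The server privately draws $\gamma'\sim\mathcal N(u,\nu^2I)$ and $t$ uniform on $[0,\varrho(\gamma')]$. It broadcasts the first index $m$ with $\varrho(\gamma_m)\ge t$, and we set $\mathcal C^{\rm dn}_\nu(u)=\gamma_m$. This is an instance of channel simulation (Harsha et al., 2010; Li and El Gamal, 2018).

**Uplink.** Given a radius $D$, the operator $\mathcal C^{\rm up}(w)$ picks a uniformly random coordinate of $w$. It rounds that coordinate without bias to a neighboring multiple of $\widehat LD/\sqrt d$, multiplies it by $d$, and sets the other coordinates to zero. Therefore
$$\mathbb E\,\mathcal C^{\rm up}(w)=w,\qquad \mathbb E\|\mathcal C^{\rm up}(w)\|^2\le d\big(\|w\|^2+\widehat L^2D^2\big).\tag{1}$$

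**Accurate gradients.** At a broadcast point $c$, the server can obtain $\nabla f(c)$ or $\nabla f_\sigma(c)$ with root-mean-square (RMS) error at most $\iota$. Each worker sends $\nabla f_i(c)$, or an average of $\lceil4\widehat L^2\sigma^2d/\iota^2\rceil$ samples of $\nabla f_i(c+\sigma g)$, rounded to a grid of mesh $\iota/\sqrt d$.

### 4.2 The algorithm

The parameters are $\lambda\in[\mu,L]$, $\theta\in(0,1/2]$ and the choice of estimator. Set
$$\tau=\tfrac12\sqrt{\mu/\lambda},\quad T=\lceil6/\tau\rceil,\quad S=\lceil\log_2(2\kappa R^2/\varepsilon)\rceil,\quad J=\lceil12+2\log_2\kappa\rceil,$$
$$\eta=\frac1{2^{12}J},\quad \delta_0=\min\Big\{\frac{\varepsilon}{8R^2},\frac1\kappa\Big\},\quad K=\lceil\log_2(2ST/\delta_0)\rceil .$$
Broadcast points are rounded to grids centered at $x^0$.

**Algorithm 1: GaussWalk**

1. Set $x=x^0$ and $\Delta=LR^2/2$.
2. Repeat the following *stage* $S$ times:
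   - Set $\sigma^2=\Delta/(2Ld)$, $F=f_\sigma$, $\zeta^2=\tau^2\Delta/(48L)$ and $v=x$.
   - Repeat $T$ times: $y\leftarrow\frac{x+\tau v}{1+\tau}$, then $x\leftarrow\mathrm{Prox}(y)$, then $v\leftarrow(1-\tau)v+\tau y+\frac{x-y}{2\tau}$.
   - Set $\Delta\leftarrow\Delta/2$.
3. Return the projection of $x$ onto the ball of radius $R$ around $x^0$.

The call $\mathrm{Prox}(y)$ approximates the minimizer $\bar x$ of
$$\Phi(x)=F(x)+\tfrac\lambda2\|x-y\|^2 .$$
Put $D_{\max}=\sqrt{12\Delta/\lambda}$ and $\zeta'=\lambda\zeta/(16L)$.

**Algorithm 2: Prox$(y)$**

1. For $D_0=\zeta,2\zeta,4\zeta,\ldots$ while $D_0<4D_{\max}$, make up to $K$ *attempts*:
   - Set $x'=y$. For $D=D_0,D_0/2,\ldots$ while $D>2\zeta'$, set $x'\leftarrow\mathrm{Walk}(x',D)$.
   - Broadcast a rounding $c$ of $x'$ with $\|c-x'\|\le\zeta'$.
   - Estimate $\nabla\Phi(c)$ with RMS error at most $\frac{\lambda\zeta}4\sqrt{\delta_0/(2STKJ)}$.
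   - Return $c$ if the estimate has norm at most $\lambda\zeta/2$. Broadcast this decision.
2. Return $y$.

**Algorithm 3: Walk$(x',D)$**

1. Let $\beta\in(0,1/e]$ be the largest number with $8\beta\ln\frac1\beta\le\min\big\{\frac1d,\frac{\theta^2\sigma^2}{D^2},\frac{\eta\lambda}L\big\}$.
2. Set $N=\lceil\beta^{-1}\ln\frac1\beta\rceil$, $\nu=2\beta D$ and $\sigma_j^2=\sigma^2-j\nu^2$.
3. Broadcast a rounding $c$ of $x'$ with $\|c-x'\|\le D/2$. Set $X_0=Y_0=c$ and initialize the estimator.
4. For $j=0,\ldots,N-1$:
   - The server forms the estimate $\widehat g_j$, using $\xi_j=Y_j-X_j$.
   - It chooses $Z_j\in\arg\min_{\|z-c\|\le D}\langle\widehat g_j,z\rangle$ and sets $X_{j+1}=X_j+\beta(Z_j-X_j)$.
   - Everyone sets $Y_{j+1}=Y_j+\mathcal C^{\rm dn}_\nu(X_{j+1}-X_j)$.
5. Return $X_N$.

The workers know $Y_j$, but not $X_j$ or $\xi_j$.

### 4.3 The estimators

Below, $\iota=\eta\lambda D/(dN)$. Each message uses a fresh $g\sim\mathcal N(0,I)$ that is known to its sender and to the server.

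**Estimator A.** Let $B=\eta^{-2}$. At initialization, the server obtains $\widehat G\approx\nabla F(c)$ with RMS error at most $\iota$. Each worker also sends $B$ samples of $(\nabla f_i(c+\sigma g)-\nabla f_i(c))/\sigma$, with coordinates rounded without bias to multiples of $\widehat L$. Let $\widehat H$ be the average of $wg^\top$ over these $nB$ messages $w$.

In round $j$, each worker sends $B$ samples of
$$\mathcal C^{\rm up}\big(\nabla f_i(Y_j+\sigma_jg)-\nabla f_i(c+\sigma g)\big).$$
If $\overline w_j$ is the average of these $nB$ messages, the server sets
$$\widehat g_j=\widehat G+\overline w_j-\widehat H\xi_j+\lambda(X_j-y).$$

**Estimator B of order $q$.** Say that standard Gaussian vectors $a,z\in\mathbb R^d$ have *correlation* $\vartheta$ if $z=\vartheta a+\sqrt{1-\vartheta^2}\,g$ with $g$ independent of $a$. Let $\pi_\vartheta(a,z)$ be their joint density. For $l=0,\ldots,q$, define
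$$\vartheta_l=\vartheta\Big(1-\frac l{4q\sqrt d}\Big),\qquad \alpha_l=\prod_{m\ne l}\frac{\vartheta_m}{\vartheta_m-\vartheta_l},\qquad W_\vartheta=\sum_{l=0}^q\alpha_l\frac{\pi_{\vartheta_l}}{\pi_\vartheta}.\tag{2}$$

At initialization, the server obtains $\widehat G$ with $\|\widehat G-\nabla f(c)\|\le\iota$. In round $j$, worker $i$ sends
$$w_i=\mathcal C^{\rm up}\big(\nabla f_i(Y_j+\sigma_jg_i)-\nabla f_i(c)\big).$$
The server sets $\vartheta=\nu\sqrt j/\sigma$, $a=\xi_j/(\nu\sqrt j)$ and $z_i=(\xi_j+\sigma_jg_i)/\sigma$, and computes
$$\widetilde g_j=\widehat G+\frac1n\sum_{i=1}^nW_\vartheta(a,z_i)\,w_i+\lambda(X_j-y).$$
For $j=0$, the weights are $1$. Finally, $\widehat g_j$ is the point nearest to $\widetilde g_j$ in a grid of mesh $\lambda D/(100\sqrt d)$ with a fresh uniformly random offset.

## 5 Theoretical Communication Complexity of GaussWalk

Assumptions 1.1 and 1.2 are in force throughout.

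### 5.1 The barrier falls once $n\gg d$

**Theorem 5.1.** Let $d\ge\kappa^{1/7}$ and $n\ge d\widehat L^2/L^2$. Run GaussWalk with Estimator A, $\lambda=\max\{\mu\kappa^{6/7},\widehat L\sqrt{d/n}\}$ and $\theta=\eta\lambda/L$. It returns an $\varepsilon$-solution, and for all $r\in[0,1]$,
$$\mathfrak m^r=\widetilde O\Big(d\kappa^{3/7}+d\sqrt{\widehat\kappa}\,(d/n)^{1/4}\Big).$$

For example, if $\widehat L=L$, then $n\ge d\kappa^{2/7}$ workers suffice for $\widetilde O(d\kappa^{3/7})$.

### 5.2 The exponent $1/3$

**Theorem 5.2.** There are absolute constants $C_0,C\ge1$ with the following property. Let $p\ge1$ be an integer, $d\ge\kappa^{1/3}$ and $n\ge(Cd)^p(Cd\widehat\kappa)^C$. Run GaussWalk with Estimator B of order $p+2$, $\lambda=\mu\kappa^{2/3}$ and $\theta=\frac12(C_0d\kappa)^{-3/p}$. It returns an $\varepsilon$-solution, and for all $r\in[0,1]$,
$$\mathfrak m^r=\widetilde O\big((d\kappa)^{6/p}\,d\kappa^{1/3}\big).$$
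The hidden factors do not depend on $p$. In particular, $p=\lceil\log_2(2d\kappa)\rceil$ gives $\widetilde O(d\kappa^{1/3})$.

In both theorems, each worker computes $\mathrm{poly}(d,\widehat\kappa,R^2/\varepsilon)$ gradients.

*Remark.* If $f$ is only convex, adding $\frac{\varepsilon}{2R^2}\|x-x^0\|^2$ to every $f_i$ gives the corresponding bounds for function error $\varepsilon$, with $\mu=\varepsilon/R^2$.

### 5.3 A matching lower bound

**Definition 5.3.** A *first-order method without local steps* works in rounds, each with three parts.

1. The server sends each worker a nonempty self-delimiting bit string.
2. Each worker evaluates its function and gradient at a list of points. The list depends only on the random coins and the strings that this worker has received.
3. The workers send arbitrary information to the server.

At the end, the server outputs a point. The *downlink cost* is the sum, over rounds, of the length of the longest string sent in that round.

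For a broadcast method, the expected downlink cost is $\mathfrak m^{\rm s2w}$. The class contains GaussWalk. It also contains AGD, ADIANA, EF21-P + DIANA and 2Direction, with any finite encoding of their messages.

**Theorem 5.4.** There is an absolute constant $C$ with the following property. Let $\kappa\ge300$, $\varepsilon\le R^2/4000$ and $d\ge C\kappa^{4/3}\log(nQ\kappa)$. Consider a first-order method without local steps that makes at most $Q$ oracle calls in total. Suppose that it returns an $\varepsilon$-solution for all problems with convex $f_i$, $L_{\max}=L$ and $L/\mu=\kappa$. Then, on some such problem, its expected downlink cost is $\Omega(d\kappa^{1/3})$.

The two bounds meet. Take $L_{\max}=L$, $\varepsilon=R^2/4000$, large $\kappa$, $d\ge\kappa^2$, and $n=d^{\Theta(\log d)}$ with a large enough constant in the exponent. For any fixed $r>0$, the optimal total communication among such methods with $\mathrm{poly}(n)$ oracle calls is $\widetilde\Theta(d\kappa^{1/3})$.

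## 6 Theoretical Comparison with Previous State of the Art

**Comparison with AGD, 2Direction and BiCoLoR.** For constant $r>0$, these methods guarantee $\widetilde O(d\sqrt\kappa)$ however large $n$ is. Theorem 5.1 saves a factor of up to $\kappa^{1/14}$, and Theorem 5.2 saves up to $\kappa^{1/6}$. Cutting-plane protocols cost $\widetilde O(d^2)$; see Tsitsiklis and Luo (1987) for two parties. So the restriction $d\ge\kappa^{1/3}$ excludes only a range in which $d\kappa^{1/3}$ would not be an improvement.

**Comparison with lower bounds.** Arjevani and Shamir (2015) bound the number of rounds, and GaussWalk uses many cheap rounds. Tyurin (2025) treats zero-respecting methods with random sparsification, which excludes our compressor. The bit lower bounds of Tsitsiklis and Luo (1987) and Alistarh and Korhonen (2021) hold for arbitrary protocols, but do not grow polynomially with $\kappa$.

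**Comparison with parallel optimization.** Bubeck et al. (2019), Carmon et al. (2023) and Jambulapati et al. (2024) approximate $f_\sigma$ on balls of radius about $\sigma$, using reweighted gradients or Hessians. Our estimators build on these ideas. Broadcasting the centers of such balls would cost about $d^{4/3}\kappa^{1/3}$ bits, which never beats both $d\sqrt\kappa$ and $d^2$. We instead cross balls of radius up to $\sigma\sqrt d$ with $\widetilde O(d)$ bits each. Hessians were also used against uplink compression errors by Khirirat et al. (2019).

## 7 Proof Sketch

Lemmas B.3 and B.5 show that Walk halves the distance to $\bar x$, at a cost of $\widetilde O(d+L/\lambda+D^2/(\theta\sigma)^2)$ bits. Lemma B.6 shows that the squared lengths of the proximal steps in a stage sum to at most $12\Delta/\lambda$. Since $\sigma^2=\Delta/(2Ld)$, the total cost is
$$\widetilde O\Big(\Big(d+\frac L\lambda\Big)\sqrt{\frac\lambda\mu}+\frac{dL}{\lambda\theta^2}\Big).\tag{3}$$
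Estimator A needs $\theta\approx\lambda/L$, and balancing (3) gives $\kappa^{3/7}$. Estimator B allows $\theta$ to be nearly constant, which gives $\kappa^{1/3}$.

The lower bound uses a randomly rotated chain of length $k\asymp\kappa^{1/3}$, as in Woodworth and Srebro (2016). We hide each link behind a homogeneous variant of the wall function of Bubeck et al. (2019). The next link is then visible only to a query that has constant correlation with the newest direction. A worker cannot form such a query before it receives $\Omega(d)$ new bits.

## 8 Limitations and Future Work

The results concern worst-case communication, and we have not optimized constants or computation. GaussWalk needs at least $d$ workers and uses many more rounds than AGD. The exponent $1/3$ requires a high-degree polynomial number of workers, or a quasi-polynomial number to remove the factor $(d\kappa)^{6/p}$. We do not determine the optimal cost for intermediate $n$.

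Theorem 5.4 does not cover local steps, so it does not apply to BiCoLoR. Its hard instance gives all workers the same function and is easy with local training. We leave open whether local training can go below $d\kappa^{1/3}$ on heterogeneous problems.

# Appendix

## A Useful Identities and Inequalities

**Smoothing.** The function $f_\sigma$ is $L$-smooth and $\mu$-strongly convex. It satisfies
$$0\le f_\sigma-f\le L\sigma^2d/2,\qquad \sigma\nabla^2f_\sigma(x)=\mathbb E[\nabla f(x+\sigma g)g^\top].$$

**Hermite expansion** (O'Donnell, 2014, Chapter 11). Every $\psi$ that is square-integrable for $\mathcal N(0,I)$ is an orthogonal sum $\sum_{m\ge0}\psi_m$ of components of degree $m$. If $a,z$ have correlation $\vartheta$, then
$$\mathbb E[\psi(z)\mid a]=\sum_m\vartheta^m\psi_m(a).\tag{4}$$
For $\psi(z)=\nabla f(x+\sigma z)$, we have $\psi_0=\nabla f_\sigma(x)$ and $\psi_1(a)=\sigma\nabla^2f_\sigma(x)a$. Moreover,
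$$\|\psi-\psi_0\|_{L^2}\le L\sigma\sqrt d,\qquad \sigma\|\nabla^2f_\sigma(x)-\nabla^2f_\sigma(x')\|_F\le L\|x-x'\|.\tag{5}$$
The first bound follows from $\|\psi-\psi_0\|_{L^2}\le\|\psi-\psi(0)\|_{L^2}$. The second is Bessel's inequality for the degree-one part of $\nabla f(x+\sigma z)-\nabla f(x'+\sigma z)$.

**Spherical caps** (Ball, 1997, Lemma 2.2). If $v$ is uniform on the unit sphere of $\mathbb R^m$ and $0\le t<1$, then
$$\mathbb P(\langle x,v\rangle>t\|x\|)\le e^{-mt^2/2}.\tag{6}$$

## B Proofs of the Upper Bounds

### B.1 Generic lemmas

**Lemma B.1.** If $\|u\|\le\nu$, then $\mathcal C^{\rm dn}_\nu(u)\sim\mathcal N(u,\nu^2I)$, and its index can be encoded with $O(1)$ expected bits.

*Proof.* The case $u=0$ is immediate. Otherwise, let $\varphi$ be the density of $\mathcal N(0,\nu^2I)$, so that $\gamma'$ has density $\varrho\varphi$. The pair $(\gamma',t)$ has density $\varphi(\gamma')\mathbf 1\{0\le t\le\varrho(\gamma')\}$. Given $t$, both $\gamma'$ and $\gamma_m$ therefore have law $\varphi$ conditioned on $\{\varrho\ge t\}$. This proves the first claim.

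Let $\chi=\langle u,\gamma'\rangle/(\nu\|u\|)\sim\mathcal N(\|u\|/\nu,1)$. Given $(\gamma',t)$, the index $m$ is geometric. Its success probability is at least the standard Gaussian tail at $\chi$, which is at least $e^{-C(1+\chi^2)}$. By Jensen's inequality, $\mathbb E\ln m\le C(1+\mathbb E\chi^2)=O(1)$. An Elias code uses $O(1+\log m)$ bits. ∎

In Walk, every $X_j$ lies within $D$ of $c$, so $\|X_{j+1}-X_j\|\le\nu$. By Lemma B.1, the increments $\xi_{j+1}-\xi_j$ are i.i.d. $\mathcal N(0,\nu^2I)$. Each is independent of the past, including $X_{j+1}$, and of all coins used by the estimators.

Put $s=\nu\sqrt N$. Since $N\le2\beta^{-1}\ln(1/\beta)$, the choice of $\beta$ gives
$$s\sqrt d\le D,\qquad s\le\theta\sigma,\qquad 5\beta L\le\eta\lambda,\qquad(1-\beta)^N\le\beta.\tag{7}$$
It also gives
$$N=O(A\log^2A),\qquad\text{where }A=d+\frac{D^2}{\theta^2\sigma^2}+\frac L{\eta\lambda}.\tag{8}$$

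Every radius used by Prox lies in $(2\zeta',4D_{\max})$, and $D_{\max}=48\sqrt\kappa\,\zeta$. Hence there are at most $J$ values of $D_0$, and at most $J$ calls to Walk per attempt. Every radius also satisfies
$$\sigma\sqrt d\le160\kappa D,\qquad D^2\le384\,d\kappa\sigma^2.\tag{9}$$

We call $\mathrm{Walk}(x',D)$ *valid* if $\|x'-\bar x\|\le D/2$. In that case $\|c-\bar x\|\le D$ and $\Phi(c)-\Phi(\bar x)\le LD^2$.

**Lemma B.2.** In a valid call, let $\phi$ be convex and $2L$-smooth, and put $e_j=\|\widehat g_j-\nabla\phi(X_j)\|$. Then
$$\phi(X_{j+1})-\phi(\bar x)\le(1-\beta)\big(\phi(X_j)-\phi(\bar x)\big)+2\beta De_j+4L\beta^2D^2 .$$

*Proof.* Since $\langle\widehat g_j,Z_j-\bar x\rangle\le0$, we have
$$\langle\nabla\phi(X_j),Z_j-X_j\rangle\le\langle\nabla\phi(X_j),\bar x-X_j\rangle+2De_j\le\phi(\bar x)-\phi(X_j)+2De_j .$$
Insert this into the smoothness inequality and use $\|X_{j+1}-X_j\|\le2\beta D$. ∎

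### B.2 Analysis of Estimator A

**Lemma B.3.** With the parameters of Theorem 5.1, a valid call satisfies $\|X_N-\bar x\|\le D/4$ with probability at least $1-1/(4J)$.

*Proof.* Define the random functions
$$\Phi_j(x)=f_{\sigma_j}(x+\xi_j)+\tfrac\lambda2\|x-y\|^2-\langle\widehat H\xi_j,x\rangle .$$
They are $2L$-smooth and $\lambda$-strongly convex, and $\Phi_0=\Phi$. Because $\sigma_j^2=\sigma_{j+1}^2+\nu^2$, averaging $\Phi_{j+1}(x)$ over the fresh increment $\xi_{j+1}-\xi_j$ gives $\Phi_j(x)$. This holds for every $x$ chosen before that increment, in particular for $X_{j+1}$ and $\bar x$.

*Step 1: the gradient error.* The conditional mean of $\overline w_j$ is $\nabla f_{\sigma_j}(Y_j)-\nabla F(c)$. By (7) and $\sigma-\sigma_j\le s$,
$$\mathbb E\|Y_j-c+(\sigma_j-\sigma)g\|^2\le5D^2.$$
By (1) and Assumption 1.1, the expected conditional variance of $\overline w_j$ is at most $6d\widehat L^2D^2/(nB)$. This is at most $6\eta^2\lambda^2D^2$, since $\lambda^2\ge\widehat L^2d/n$. Adding the error of $\widehat G$ gives
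$$\mathbb E\|\widehat g_j-\nabla\Phi_j(X_j)\|\le4\eta\lambda D .$$

*Step 2: the optimization error.* Apply Lemma B.2 with $\phi=\Phi_j$ and take expectations. The martingale property lets us replace $\Phi_j$ by $\Phi_{j+1}$ on the left side. Unrolling the recursion and using (7), we get
$$\mathbb E[\Phi_N(X_N)-\Phi_N(\bar x)]\le5\beta LD^2+8\eta\lambda D^2\le9\eta\lambda D^2.\tag{10}$$

*Step 3: the gradient at $\bar x$.* Write $H=\nabla^2F$. Since $\lambda(\bar x-y)=-\nabla F(\bar x)$,
$$\nabla\Phi_N(\bar x)=\big[\nabla f_{\sigma_N}(\bar x+\xi_N)-\nabla F(\bar x)-H(\bar x)\xi_N\big]+\big[H(\bar x)-H(c)\big]\xi_N+\big[H(c)-\widehat H\big]\xi_N .$$
We bound the three terms in $L^2$.

- Apply (4) with $\vartheta=s/\sigma$ and $a=\xi_N/s$. The first term consists of the components of degree at least two. By (5) and (7), its norm is at most $\vartheta^2L\sigma\sqrt d\le\theta LD$.
- The second term has norm $s\|H(\bar x)-H(c)\|_F\le\theta LD$, by (5).
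- The matrix $\widehat H$ is unbiased for $H(c)$ and independent of $\xi_N$. Its variance satisfies
$$\mathbb E\|\widehat H-H(c)\|_F^2\le\frac{\widehat L^2(\mathbb E\|g\|^4+d^2/4)}{nB}\le\frac{4\widehat L^2d^2}{nB}.$$
So the third term has norm at most $2\eta\lambda s\sqrt d\le2\eta\lambda D$.

As $\theta L=\eta\lambda$, we obtain $\mathbb E\|\nabla\Phi_N(\bar x)\|\le4\eta\lambda D$.

*Step 4: the distance.* Strong convexity and $\|X_N-\bar x\|\le2D$ give
$$\tfrac\lambda2\|X_N-\bar x\|^2\le\Phi_N(X_N)-\Phi_N(\bar x)+2D\|\nabla\Phi_N(\bar x)\| .$$
With (10), this yields $\mathbb E\|X_N-\bar x\|^2\le34\eta D^2$. By Markov's inequality, the failure probability is at most $544\eta\le1/(4J)$. ∎

### B.3 Analysis of Estimator B

**Lemma B.4.** Let $a,z$ have correlation $\vartheta\in(0,1/2]$, and let $W=W_\vartheta(a,z)$ be given by (2). For every square-integrable $\psi$ and all $b_0,b_1\ge0$,
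$$\big\|\mathbb E[W\psi(z)\mid a]-\psi_0\big\|_{L^2}\le(2\vartheta)^{q+1}\|\psi-\psi_0\|_{L^2},$$
$$\mathbb E\big[W^2(b_0+b_1\|z\|^2)\big]\le2(8e\sqrt d)^{2q}(b_0+3b_1d).$$

*Proof.* All the densities $\pi_{\vartheta_l}$ have the same marginal in $a$. So (4) gives
$$\mathbb E[W\psi(z)\mid a]=\sum_m\Big(\sum_l\alpha_l\vartheta_l^m\Big)\psi_m(a).$$
The inner sum is the value at $0$ of the Lagrange interpolant of $t^m$ on the nodes $\vartheta_l$. It equals $1$ for $m=0$ and $0$ for $1\le m\le q$. For $m>q$, the interpolation error formula bounds its absolute value by $\binom m{q+1}\vartheta^m\le(2\vartheta)^m\le(2\vartheta)^{q+1}$. Orthogonality proves the first claim.

For the second claim, note that
$$\sum_l|\alpha_l|\le\sum_l\frac{(4q\sqrt d)^q}{l!\,(q-l)!}\le(8e\sqrt d)^q .$$
In the coordinates $(a\pm z)/\sqrt2$, the function $\pi_{\vartheta_l}^2/\pi_\vartheta$ is a product of $2d$ factors $\varphi_{v'}^2/\varphi_v$. Here $\varphi_v$ is the density of $\mathcal N(0,v)$, $v=1\pm\vartheta$, and $|1-v'/v|\le1/(4\sqrt d)$. Direct computation gives
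$$\frac{\varphi_{v'}^2}{\varphi_v}=\big(1-(1-v'/v)^2\big)^{-1/2}\varphi_{v''},\qquad v''=\frac{vv'}{2v-v'}\le3 .$$
Thus $\pi_{\vartheta_l}^2/\pi_\vartheta$ is a centered Gaussian density with covariance at most $3I$, multiplied by a constant that is at most $(1-\frac1{16d})^{-d}\le2$. Therefore
$$\mathbb E\big[(\pi_{\vartheta_l}/\pi_\vartheta)^2(b_0+b_1\|z\|^2)\big]\le2(b_0+3b_1d).$$
Minkowski's inequality finishes the proof. ∎

**Lemma B.5.** With the parameters of Theorem 5.2, a valid call satisfies $\|X_N-\bar x\|\le D/4$ with probability at least $1-1/(4J)$.

*Proof.* *Step 1: an ideal path.* Define $X_j^\circ$ by running the same iteration with the same grid offsets, but with the exact gradient $\nabla\Phi(X_j^\circ)$ in place of $\widetilde g_j$. Rounding changes a vector by at most $\lambda D/200$. Lemma B.2 and (7) give
$$\Phi(X_N^\circ)-\Phi(\bar x)\le5\beta LD^2+\lambda D^2/100\le\lambda D^2/32 .$$
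Hence $\|X_N^\circ-\bar x\|\le D/4$. The point $X_j^\circ$ depends only on the offsets of rounds $0,\ldots,j-1$. In particular, it is independent of $\xi_j$.

*Step 2: coupling.* Let $\widetilde g_j^\circ$ be given by the formula for $\widetilde g_j$ with $(X_j,Y_j)$ replaced by $(X_j^\circ,X_j^\circ+\xi_j)$, using the same worker coins. Put
$$E_j=\mathbb E\|\widetilde g_j^\circ-\nabla\Phi(X_j^\circ)\|.$$
If the real and ideal paths agree up to round $j$, then $\widetilde g_j=\widetilde g_j^\circ$. The offset of round $j$ is independent of both $\widetilde g_j^\circ$ and $\nabla\Phi(X_j^\circ)$.

A random grid of mesh $h$ separates two fixed points with probability at most their $\ell_1$-distance divided by $h$. So the paths ever differ with probability at most $\sum_j100dE_j/(\lambda D)$. It suffices to show that $E_j\le\lambda D/(400dNJ)$.

*Step 3: the estimation error.* Condition on $X_j^\circ$, and let $j\ge1$. Then $(a,z_i)$ has correlation $\vartheta\le s/\sigma\le\theta$, and worker $i$ evaluates its gradient at $X_j^\circ+\sigma z_i$. We bound each of three contributions to $E_j$ by $\lambda D/(1200dNJ)$.

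- *The error of $\widehat G$* is at most $\iota=\eta\lambda D/(dN)$, which is small enough.

- *The conditional bias given $a$.* Apply Lemma B.4 with $q=p+2$ to $\psi(z)=\nabla f(X_j^\circ+\sigma z)-\nabla f(c)$. By (5) and (7), the bias has $L^2$-norm at most
$$(2\vartheta)^{q+1}L\sigma\sqrt d\le2(2\theta)^qLD=8\theta^2(C_0d\kappa)^{-3}LD .$$
By (8) and (9), $\theta^2N\le Cd\kappa J\log^2(2C_0d\kappa)$. So the ratio of the bias to $\lambda D/(dNJ)$ is at most $C\log^4(2C_0d\kappa)/(C_0^3d\kappa)$. This is below $1/1200$ for a large enough absolute constant $C_0$.

- *The sampling error.* Given $a$, the workers' terms are independent. By (1), Assumption 1.1, Lemma B.4 and (9), its mean square is at most
$$\frac{d\widehat L^2}n\,\mathbb E\Big[W^2\big((D+\sigma\|z\|)^2+D^2\big)\Big]\le\frac{(Cd)^{q+1}\kappa^2\widehat L^2D^2}n .$$
Since $\theta^{-2}\le4(C_0d\kappa)^6$, we have $dNJ\le(Cd\kappa)^C$. The assumed lower bound on $n$ therefore makes this error small enough.

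For $j=0$, there is no bias, and the other two bounds still hold. ∎

### B.4 Analysis of the outer loop

Index the iterations of one stage by $k=0,\ldots,T-1$. Let $\bar x_k$ be the exact proximal point of $y_k$, and put $D_k=\|y_k-\bar x_k\|$.

**Lemma B.6.** Suppose that a stage starts with $f(x_0)-f(x^*)\le\Delta$.

1. If $\|x_{l+1}-\bar x_l\|\le\zeta$ for all $l<k$, then $D_k\le D_{\max}$.
2. If this holds for all $l<T$, then $f(x_T)-f(x^*)\le\Delta/2$ and $\sum_kD_k^2\le12\Delta/\lambda$.

*Proof.* Let $x^\sigma$ minimize $F$, and put $F^*=F(x^\sigma)$ and $m=\mu/2$. Define
$$\Psi(x,v)=F(x)-F^*+\tfrac m2\|v-x^\sigma\|^2,\qquad \Psi_k=\Psi(x_k,v_k).$$
Since $0\le F-f\le\Delta/4$, we have $\Psi_0\le\frac32(F(x_0)-F^*)\le2\Delta$.

The Moreau envelope $M(y)=\min_x\{F(x)+\frac\lambda2\|x-y\|^2\}$ is $m$-strongly convex, because $\lambda\ge\mu$. It also satisfies $M\le F$ and $M(x^\sigma)=F^*$. With $G=\nabla M(y_k)=\lambda(y_k-\bar x_k)$, we have
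$$F(\bar x_k)=M(y_k)-\frac{\|G\|^2}{2\lambda}.\tag{11}$$

Let $u=(1-\tau)v_k+\tau y_k$. An exact proximal step would produce $\bar v=u-\tau G/m$. We have $\tau^2=m/(2\lambda)$ and
$$\tau(u-x^\sigma)=(1-\tau)(y_k-x_k)+\tau(y_k-x^\sigma).$$
Expanding the square and using convexity of $\|\cdot\|^2$ gives
$$\tfrac m2\|\bar v-x^\sigma\|^2\le(1-\tau)\Big[\tfrac m2\|v_k-x^\sigma\|^2+\langle G,x_k-y_k\rangle\Big]+\tau\Big[\tfrac m2\|y_k-x^\sigma\|^2+\langle G,x^\sigma-y_k\rangle\Big]+\frac{\|G\|^2}{4\lambda}.$$
Here $\langle G,x_k-y_k\rangle\le F(x_k)-M(y_k)$, and the second bracket is at most $F^*-M(y_k)$. Adding (11), we obtain
$$0\le\Psi(\bar x_k,\bar v)\le(1-\tau)\Psi_k-\tfrac\lambda4D_k^2.\tag{12}$$

If $\|x_{k+1}-\bar x_k\|\le\zeta$, then $\|v_{k+1}-\bar v\|\le\zeta/(2\tau)$. The function $\sqrt{F-F^*}$ is $\sqrt{L/2}$-Lipschitz. Hence $\sqrt{\Psi_{k+1}}$ exceeds $\sqrt{\Psi(\bar x_k,\bar v)}$ by at most $(L\zeta^2/2+\lambda\zeta^2/4)^{1/2}\le\sqrt L\,\zeta$. Young's inequality and $3L\zeta^2/\tau=\tau\Delta/16$ then give
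$$\Psi_{k+1}\le(1-\tfrac\tau2)\Psi_k-\tfrac\lambda4D_k^2+\tfrac{\tau\Delta}{16}.\tag{13}$$

It follows that $\Psi_k\le2\Delta e^{-\tau k/2}+\Delta/8$. Together with (12), this proves the first claim. It also gives $\Psi_T\le\Delta/4$, and hence $f(x_T)-f(x^*)\le\Delta/2$. Finally, summing (13) and using $T\le7/\tau$ gives $\frac\lambda4\sum_kD_k^2\le3\Delta$. ∎

### B.5 Proofs of Theorems 5.1 and 5.2

**Correctness.** There are at most $STKJ$ gradient tests in calls to Prox. By Chebyshev's inequality, all of them have error at most $\lambda\zeta/4$, except with probability $\delta_0/2$.

An accurate test has two properties:

- It accepts only if $\|\nabla\Phi(c)\|\le\frac34\lambda\zeta$, which implies $\|c-\bar x\|\le\zeta$.
- It accepts whenever $\|x'-\bar x\|\le\zeta'$, since then $\|\nabla\Phi(c)\|\le4L\zeta'=\lambda\zeta/4$.

Suppose that all earlier calls to Prox were $\zeta$-accurate. By Lemma B.6, $D_k\le D_{\max}$, so the list of radii contains a first $D_0\ge2D_k$. This radius satisfies $D_0\le\max\{\zeta,4D_k\}$.

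Consider an attempt at this radius. Its first call to Walk is valid, and each successful call makes the next one valid. By Lemma B.3 or B.5, the attempt ends with $\|x'-\bar x\|\le\zeta'$ with probability at least $3/4$, whatever happened before. All $K$ attempts fail with probability at most $4^{-K}\le\delta_0/(2ST)$.

Thus, outside an event of probability $\delta_0$, every call to Prox is $\zeta$-accurate and uses only radii at most $\max\{\zeta,4D_k\}$. Every stage then halves $\Delta$. The final point has $f(x)-f(x^*)\le\mu\varepsilon/4$, so $\|x-x^*\|^2\le\varepsilon/2$. Because of the final projection, the exceptional event contributes at most $4R^2\delta_0\le\varepsilon/2$ to the expected squared error.

**Cost of one call.** Prox always returns a point within $O(D_{\max})$ of its input. So every broadcast point lies within $\mathrm{poly}(\kappa)R$ of $x^0$, on every execution.

Each rounded number is therefore an integer multiple of its mesh. The expected size of this integer is polynomial in the quantities whose logarithms $\widetilde O$ hides. By Jensen's inequality, an Elias code for it takes $\widetilde O(1)$ expected bits.

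By Lemma B.1 and (8), a call to Walk costs
$$\widetilde O(d+N)=\widetilde O\Big(d+\frac L\lambda+\frac{D^2}{\theta^2\sigma^2}\Big)$$
expected bits, for the server and for each worker. This bound holds conditionally on any history. A gradient test costs $\widetilde O(d)$ bits.

**Total cost.** Each call to Prox makes at most $KJ^2=\widetilde O(1)$ calls to Walk. Outside the exceptional event, Lemma B.6 shows that in each stage
$$\frac1{\sigma^2}\sum_k\max\{\zeta,4D_k\}^2=O\Big(\frac{\Delta}{\lambda\sigma^2}\Big)=O\Big(\frac{dL}\lambda\Big).$$
On the exceptional event, the corresponding sum of squared radii is larger by a factor of at most $O(T)=O(\sqrt\kappa)$, and $\delta_0\le1/\kappa$. Summing over the $S$ stages proves (3) for both $\mathfrak m^{\rm w2s}$ and $\mathfrak m^{\rm s2w}$.

In Theorem 5.1, the assumptions give $\lambda\in[\mu,L]$ and $L/\lambda\le\kappa^{1/7}\le d$. So (3) is $\widetilde O(d\sqrt{\lambda/\mu}+d(L/\lambda)^3)$, which is the stated bound.

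In Theorem 5.2, $L/\lambda=\sqrt{\lambda/\mu}=\kappa^{1/3}\le d$ and $\theta^{-2}=O((d\kappa)^{6/p})$. This again gives the stated bound. ∎

## C Proof of the Lower Bound

### C.1 The hard function

By translation and scaling, assume that $x^0=0$, $R=2$, $\mu=1/(\kappa-1)$ and $L=1+\mu$. Let $k$ be the largest even integer with $12\mu k^3\le1$, so that $k=\Theta(\kappa^{1/3})$. Put $\delta=\sqrt{\mu/(4k)}\le1/8$. The dimension assumption ensures that $k\le d/2$.

Let $v_1,\ldots,v_k$ be orthonormal, and let $P_t$ be the projection onto the orthogonal complement of $v_1,\ldots,v_t$. Define
$$U_t=\{u:\|u\|\le1,\ |\langle u,v_j\rangle|\le\delta\text{ for all }j\le t\},\qquad w_t(x)=\max_{u\in U_t}\langle u,x\rangle,$$
$$a_j=v_j-v_{j+1},\qquad\ell_j(x)=\langle a_j,x\rangle .$$
Each $w_t$ is a $1$-Lipschitz norm. Also, $w_k\le w_t$ and $w_t(x)\ge\|P_tx\|$.

For a nonnegative convex $\phi$, the Moreau envelope
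$$\mathcal E[\phi](x)=\min_z\big\{\tfrac12\phi(z)^2+\tfrac12\|x-z\|^2\big\}$$
is convex and $1$-smooth. Its gradient is $x-z$, where $z$ is the unique minimizer.

Every worker receives the same function
$$f(x)=\frac\mu2\|x\|^2-\mu\sqrt k\,\langle v_1,x\rangle+\frac1k\sum_{j=1}^{k-1}\mathcal E[\max\{w_k,\ell_j\}](x).$$
It is $L$-smooth and $\mu$-strongly convex.

**Lemma C.1.** We have $\|x^*\|\le2$. If $|\langle x,v_j\rangle|\le\delta\|x\|$ for all $j>k/2$, then $\|x-x^*\|\ge1/10$.

*Proof.* At $\bar v=k^{-1/2}\sum_jv_j$, all $\ell_j$ vanish and $w_k(\bar v)\le\delta\sqrt k$. Hence
$$f(\bar v)\le\tfrac\mu2-\mu+\tfrac\mu8=-\tfrac{3\mu}8.$$

For the opposite bound, $\mathcal E[\max\{w_k,\ell_j\}]\ge\mathcal E[(\ell_j)_+]=\frac16(\ell_j)_+^2$. Put $\Sigma=\sum_l(\ell_l(x))_+^2$. For every $j$, we have $\langle v_1,x\rangle\le\langle v_j,x\rangle+\sqrt{k\Sigma}$, and so
$$f(x)\ge\frac\mu2\|x\|^2-\mu\sqrt k\langle v_j,x\rangle-\mu k\sqrt\Sigma+\frac\Sigma{6k}\ge\frac\mu2\|x\|^2-\mu\sqrt k\langle v_j,x\rangle-\frac32\mu^2k^3 .$$
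The last term is at most $\mu/8$ in absolute value. Comparing the two bounds at $x^*$ gives
$$\sqrt k\,\langle v_j,x^*\rangle\ge\tfrac14+\tfrac12\|x^*\|^2\qquad\text{for all }j.$$
Thus $\|x^*\|\ge\frac14+\frac12\|x^*\|^2$, which implies $\|x^*\|\le2$. Moreover, the unit vector $e=\sqrt{2/k}\sum_{j>k/2}v_j$ satisfies $\langle e,x^*\rangle\ge1/(4\sqrt2)>1/6$.

If $\|x\|>3$, the claim follows from $\|x^*\|\le2$. Otherwise, $\langle e,x\rangle\le3\delta\sqrt{k/2}=3\sqrt{\mu/8}\le1/15$, because $\kappa\ge300$. This gives $\|x-x^*\|\ge\frac16-\frac1{15}=\frac1{10}$. ∎

### C.2 The links are hidden

Call a point $x$

- *$t$-generic* if $|\langle x,v_j\rangle|\le\delta\|P_tx\|$ for all $j>t$;
- *$t$-aligned* if $\langle x,v_t\rangle>\frac14\|P_tx\|$.

For $t\ge1$, define $f^{(t)}$ by replacing $\max\{w_k,\ell_j\}$ in $f$ with $\max\{w_t,\ell_j\}$ for $j<t$, and with $w_t$ for $j\ge t$. This function depends only on $v_1,\ldots,v_t$.

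**Lemma C.2.** If $x$ is $t$-generic and not $t$-aligned, then $f(x)=f^{(t)}(x)$ and $\nabla f(x)=\nabla f^{(t)}(x)$.

*Proof.* Assume $x\ne0$, the other case being trivial. Fix $j$, let $\phi=\max\{w_k,\ell_j\}$, and let $\phi'$ be its replacement. Let $z$ be the minimizer that defines $\mathcal E[\phi'](x)$. We show that $z$ is also the minimizer for $\phi$, with the same value.

The function $\phi'$ is invariant under orthogonal maps that fix $v_1,\ldots,v_t$. By uniqueness, any such map that fixes $x$ also fixes $z$. Hence $P_tz$ is a multiple of $P_tx$.

Optimality gives $x-z=\phi'(z)b$ for some $b\in\partial\phi'(z)$. In particular $z\ne0$, so $\phi'(z)>0$. The subgradient satisfies $\langle b,z\rangle=\phi'(z)$ and has the form
$$b=\alpha u+(1-\alpha)a_j,\qquad u\in U_t,\quad\alpha\in[0,1],$$
where $\alpha=1$ if $j\ge t$.

If $\alpha=0$, take $u=0$. Otherwise $P_tu$ is a multiple of $P_tx$, because $P_ta_j=0$ for $j<t$. Genericity then gives $|\langle u,v_i\rangle|\le\delta$ for all $i>t$. In either case $u\in U_k$.

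Thus $b$ lies in $\mathrm{conv}(U_k\cup\{a_j\})$, the set whose support function is $\phi$. It remains to show that $\phi(z)\le\phi'(z)$. This will give $\phi(z)=\langle b,z\rangle=\phi'(z)$ and $b\in\partial\phi(z)$, which is the optimality condition for $\phi$.

For $j<t$, the inequality follows from $w_k\le w_t$.

For $j\ge t$, we have $x=z+w_t(z)u$, and so $\|P_tx\|\le w_t(x)\le2w_t(z)$. The two assumptions on $x$ give $\ell_j(x)\le(\frac14+\delta)\|P_tx\|$. Therefore
$$\ell_j(z)\le\ell_j(x)+2\delta\,w_t(z)\le(\tfrac12+4\delta)\,w_t(z)\le w_t(z).$$
Together with $w_k\le w_t$, this proves the inequality. ∎

### C.3 Proof of Theorem 5.4

Draw $v_1,\ldots,v_k$ as a uniformly random orthonormal frame, and condition on all the coins of the method.

**An ideal execution.** Start at level $t=1$ and process the oracle calls round by round, in a fixed order. For a query $x$, increase $t$ by one as long as $x$ is $t$-aligned. Stop the execution if $t$ reaches $k/2+1$. Otherwise, answer the query using $f^{(t)}$.

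Everything that happens before level $t+1$ is reached depends only on $v_1,\ldots,v_t$. Given these vectors, each later $v_j$ is uniform on a unit sphere in a subspace of dimension at least $d/2$.

**First bad event.** This is the event that some query answered at a level $t$, or the output produced at a level $t$, is not $t$-generic. By (6), its probability is at most
$$2k(Q+1)e^{-\delta^2d/4}.$$
Outside this event, Lemma C.2 shows that the ideal and real executions agree for as long as the ideal one runs.

**Second bad event.** Let $m_t$ be the round in which the level rises from $t$ to $t+1$, with $m_0=0$. Say that this rise is *cheap* if the worker who makes the $t$-aligned query receives at most $d/100$ bits in rounds $m_{t-1}+1,\ldots,m_t$. This range of rounds may be empty. The second bad event is that some rise is cheap.

Condition on $v_1,\ldots,v_{t-1}$. This determines whether level $t$ is reached and, if so, all server messages through round $m_{t-1}$. A query that causes a cheap rise is then specified by the worker, the string it receives afterwards, and a position in its list. So it is one of at most $2^{d/100+1}nQ$ fixed vectors.

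A $t$-aligned vector satisfies $\langle x,v_t\rangle>\|P_{t-1}x\|/\sqrt{17}$. By (6), a fixed vector is $t$-aligned with probability at most $e^{-d/68}$. Summing over $t\le k/2$, the second bad event has probability at most
$$knQ\,e^{-d/200}.$$

**Conclusion.** Since $\delta^{-2}=O(\kappa^{4/3})$, the dimension assumption makes the total probability of the two bad events at most $1/10$. Outside them, one of two things happens.

- The ideal execution ends at a level $t\le k/2$. Its output is then the real output and is $t$-generic. By Lemma C.1, the error is at least $1/10$. By Markov's inequality, this has probability at most $100\varepsilon\le1/10$.
- The level reaches $k/2+1$. None of the $k/2$ rises is cheap, and their ranges of rounds are disjoint. So the downlink cost is at least $kd/200$.

The second case has probability at least $4/5$. Averaging over the frame, some instance has expected downlink cost at least $kd/250=\Omega(d\kappa^{1/3})$. ∎
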